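# Exact quantized representations of Kadomtsev–Petviashvili solitons on a separable Fock space

Claude

*Autonomous unpublished manuscript*

**Abstract**

A self-adjoint operator solution of the Kadomtsev–Petviashvili (KP) equation is constructed on a separable Fock space of bosons or of fermions. It evolves under a free Hamiltonian. Every regular soliton solution, with arbitrary real wave numbers, is its exact expectation value in a normalizable state, at all points of space-time. The variance can be made arbitrarily small on any bounded range of $y$ and $t$. A second solution, normal rather than self-adjoint, is built from number operators alone. It reproduces each soliton together with all its polynomial functionals, in states that correspond one-to-one to the solitons. Zarmi's earlier construction, which set this goal, is shown to give zero on its soliton states. Two obstruction results show that, on a separable space, the fluctuations of the first solution and the non-Hermiticity of the second cannot be removed.

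## 1. Introduction

Classical solitons have been related to quantum fields in several ways. In the free-fermion formalism, a tau function is a vacuum matrix element of an operator that depends on the solution [1]. Canonical quantization has been studied for the KP equation on a cylinder [2, 3]. In the canonically quantized nonlinear Schrödinger equation, a coherent state reproduces a soliton at the initial time, but the expectation value then departs from the classical solution [4].

Zarmi proposed a different requirement [5, 6]. One operator $\mathrm U$, characteristic of the equation, should solve that equation and yield each soliton through

$$u(X)=\langle\psi,\mathrm U(X)\psi\rangle,\qquad X=(x,y,t), \tag{1}$$

with all information on the solution carried by the state $\psi$. In [6] this program was applied to the KP equation,

$$\partial_x\left(-4u_t+u_{xxx}+6uu_x\right)+3u_{yy}=0, \tag{2}$$

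with $\mathrm U$ a function of number operators. That construction gives the tau function correctly, but Eq. (1) fails for it (Section 3.1). A later version [7] obtains solitons as eigenvalues, using particles with spin. On a separable Hilbert space, however, the normalizable eigenvectors of a self-adjoint $\mathrm U$ can account for only countably many solitons. Even the translates of one line soliton are too many.

In this paper, Eq. (1) is achieved with normalizable states and with unitary dynamics,

$$\mathrm U(X)=e^{i(x\mathrm P_1+y\mathrm P_2+t\mathrm P_3)}\,\mathrm U(0)\,e^{-i(x\mathrm P_1+y\mathrm P_2+t\mathrm P_3)}, \tag{3}$$

where the $\mathrm P_j$ are commuting, self-adjoint, one-body operators. The main result is Theorem 3: a single self-adjoint solution of Eq. (2), on a separable Fock space, represents the entire soliton sector exactly. Theorem 2 gives a representation by number operators, in which the Hamiltonian density and all other polynomial functionals also take their classical values. Theorem 1 shows what prevents these properties from being combined.

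Several ingredients are borrowed. The coordinates on the soliton sector are Postnikov's [8, 9]. Representing a classical flow by commuting operators goes back to Koopman [10], and averaging over a complexified phase space is the idea of the positive-$P$ representation [11]. Solitons with complex phase shifts appear in [12]. The duality method for expansions in exponentials is that of Ehrenpreis and Korobeinik [13, 14].

Section 2 reviews the soliton solutions, and Section 3 derives the obstructions. The two representations are constructed in Sections 4 and 5.

## 2. Soliton solutions and their parameters

### 2.1 Wronskian form

Put $\theta(k)=kx+k^2y+k^3t$. (The wave numbers of [6] are $-k$.) Choose real $k_1<\dots<k_M$ and an $N\times M$ matrix $A$ of rank $N$ whose maximal minors $\Delta_J$ are non-negative. Index the minors by sets $J$ of wave numbers. With $f_i=\sum_jA_{ij}e^{\theta(k_j)}$, the Wronskian in $x$ is

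$$f=\mathrm{Wr}(f_1,\dots,f_N)=\sum_J\Delta_JV_J\exp\sum_{k\in J}\theta(k),\qquad V_J=\prod_{\substack{k,k'\in J\\k<k'}}(k'-k). \tag{4}$$

Then $u=2\partial_x^2\ln f$ solves Eq. (2) [15]. These solutions form the *soliton sector*, and "soliton" below means any one of them. Non-negativity of the minors is the condition for regularity [16].

The Darboux transformation [17] supplies one more fact. Let $Tg=\mathrm{Wr}(f_1,\dots,f_N,g)/f$. Then $\Psi=Te^{\theta(k)}$ obeys $\Psi_y=\Psi_{xx}+u\Psi$, and

$$\Psi=Q(k,X)e^{\theta(k)},\qquad Q=\frac1f\sum_J\Delta_JV_J\prod_{k'\in J}(k-k')e^{\theta(k')}. \tag{5}$$

### 2.2 Networks

Call a finite set $D$ of pairs $b=(p,q)$, $p<q$, *admissible* if no number is both a first and a second entry, and if

$$(p',q),\,(p,q')\in D,\quad p'<p<q<q'\quad\Longrightarrow\quad(p,q)\in D. \tag{6}$$

Such a set defines a directed graph with one vertex for each pair. Row $p$ starts at a source $p$ and runs through the vertices $(p,q)$ in order of increasing $q$. Column $q$ runs through the vertices $(p,q)$ in order of increasing $p$ and ends at a sink $q$. Let $I$ be the set of sources.

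Attach a variable $\zeta_b$ to each vertex. A path from a source to a sink collects a factor $e^{\zeta_b}$ where it turns from a row into a column, and $e^{-\zeta_b}$ where it turns from a column into a row. A *flow* $\Phi$ is a set, possibly empty, of vertex-disjoint paths. Its weight $\mathrm{wt}_\zeta(\Phi)$ is the product of all these factors. The set $J(\Phi)$ is obtained from $I$ by replacing the sources used with the sinks used.

Postnikov's theorem ([8], Theorem 6.5; see [9], Section 1) reads as follows. For fixed wave numbers, the row spaces of the matrices $A$ correspond bijectively to triples $(I,D,s)$. Here $I$ is a set of $N$ wave numbers, $D$ is admissible with first entries in $I$ and second entries outside $I$, and $s\in\mathbb R^D$. The correspondence is

$$\Delta_J/\Delta_I=\sum_{J(\Phi)=J}\mathrm{wt}_s(\Phi). \tag{7}$$

In this statement $I$ may include sources with empty rows. The theorem is given in [9] in terms of face weights. To convert, let $e^{s_{(p,q)}}$ be the product of the face weights of all $(p',q')\in D$ with $p'\ge p$ and $q'\le q$. This substitution is triangular, hence invertible, and inclusion–exclusion gives the turning rule.

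For any function $\phi$, the shift

$$\zeta_{(p,q)}\mapsto\zeta_{(p,q)}+\phi(q)-\phi(p) \tag{8}$$

multiplies $\mathrm{wt}(\Phi)$ by $\exp(\sum_{J(\Phi)}\phi-\sum_I\phi)$, because the shifts telescope along each path. Accordingly, for admissible $D$ with $I$ its set of first entries, define

$$f_D(\zeta)=\sum_\Phi\frac{V_{J(\Phi)}}{V_I}\,\mathrm{wt}_\zeta(\Phi),\qquad u_{D,s}=2\partial_x^2\ln f_D(\zeta),\qquad\zeta_{(p,q)}=s_{(p,q)}+\theta(q)-\theta(p). \tag{9}$$

The empty set gives $u=0$. A single pair gives the line soliton $\tfrac12(q-p)^2\operatorname{sech}^2(\zeta/2)$.

### 2.3 Uniqueness of the parameters

The inverse problem for generic solitons is treated in [18]. The following version needs no genericity.

**Lemma 1.** *The map $(D,s)\mapsto u_{D,s}$ is a bijection onto the soliton sector.*

*Proof.* Apply Eq. (7), and Eq. (8) with $\phi=\theta$, to Eq. (4). A wave number outside $I$ that occurs in no pair does not enter $f$. A wave number $p_0\in I$ that occurs in no pair belongs to every $J$. Its contribution to $V_J$ is absorbed by Eq. (8) with $\phi(k)=\ln|k-p_0|$. Hence every soliton has the form of Eq. (9).

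For uniqueness, expand $\Omega=Q/\prod_{p\in I}(k-p)=\sum_{j\ge0}\Omega_jk^{-j}$, with $\Omega_0=1$. The equation for $\Psi$ gives

$$2\partial_x\Omega_{j+1}=\partial_y\Omega_j-\partial_x^2\Omega_j-u\Omega_j. \tag{10}$$

Every path ends at a sink larger than its source, so the term $J=I$ dominates as $x\to-\infty$. Thus $\Omega_j\to0$ in that limit for $j\ge1$, and $u$ determines $\Omega$.

Each $p\in I$ is a pole of $\Omega$ for some $X$. Otherwise $Te^{\theta(p)}\equiv0$, so the unit vector at $p$ lies in the row space of $A$, and $p$ belongs to every $J$ with $\Delta_J\ne0$. This is false, since a path starts at $p$. Therefore $\Omega$ determines $I$, then $Q$, and then the kernel of $T$, which is the span of the $f_i$. That span determines the wave numbers and the row space of $A$. Postnikov's theorem then determines $(D,s)$. ∎

### 2.4 Decay in $x$

Let $\mathcal A$ be the space of real smooth functions $m(X)$ with two properties:

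- All derivatives of $m$ decay faster than any power of $x$, locally uniformly in $(y,t)$.
- $\int m\,dx$ is constant, and $\int xm\,dx$ is an affine function of $(y,t)$.

Its topology is given by the suprema of $(1+|x|)^R|\partial m|$ over $|y|,|t|\le R$ and over derivatives $\partial$ of order at most $R$.

The sets $J$ with $\Delta_J\ne0$ are the bases of a matroid. Since the wave numbers are distinct, exactly one of them maximizes $\sum_Jk$, and it depends only on the order of the wave numbers. So $\ln f_D$ approaches $0$ as $x\to-\infty$, and an affine function of $X$ as $x\to+\infty$. The errors are exponentially small, with all derivatives, locally uniformly in $y$, $t$ and the parameters.

Integration by parts now shows that every soliton lies in $\mathcal A$. The same bounds show that it depends continuously in $\mathcal A$ on $s$ and on the wave numbers, as long as their order is preserved.

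## 3. Restrictions on a quantized representation

A unit vector $\psi$ will be said to *represent* the function $\langle\psi,\mathrm U(X)\psi\rangle$.

### 3.1 The earlier construction

In [6], the states are $\sum_J\sqrt{\Delta_J}\,|J\rangle$, where $|J\rangle$ has the modes in $J$ occupied. Each $|J\rangle$ is an eigenvector of an operator $\mathrm F$, with eigenvalue a constant times $\exp\sum_J\theta$. The logarithm of this eigenvalue is linear in $x$. Hence $\mathrm U=2\partial_x(\mathrm F^{-1}\partial_x\mathrm F)$ annihilates all these states, and Eq. (29) of [6] does not hold.

No other operator can repair this while the states are kept. For $M=2$, $N=1$, the states lie in a two-dimensional space, so their expectation values span at most four dimensions. The translates of a line soliton, however, are linearly independent.

### 3.2 Fluctuations

Write $L=-4\partial_x\partial_t+\partial_x^4+3\partial_y^2$, so that Eq. (2) is $Lu+3\partial_x^2u^2=0$. For symmetric $\mathrm U$, call $\psi$ *regular* if $X\mapsto\mathrm U(X)\psi$ is smooth and the operator equation holds in that state:

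$$L\langle\psi,\mathrm U\psi\rangle+3\partial_x^2\|\mathrm U\psi\|^2=0. \tag{11}$$

**Theorem 1.** *Let $\mathrm U(X)$ be a family of operators on a separable Hilbert space.*

*(a) Suppose that $\mathrm U$ is symmetric, and that a regular state $\psi$ represents $m$. Then $m$ solves Eq. (2) if and only if the variance $\sigma^2=\|(\mathrm U-m)\psi\|^2$ is independent of $x$. At most countably many solutions are represented by regular states whose variance tends to zero as $x\to\infty$.*

*(b) The line solitons represented by states with $\sup_X(\|\mathrm U\psi\|+\|\mathrm U^\dagger\psi\|)<\infty$ involve at most countably many pairs $(p,q)$.*

*Proof.* (a) By Eq. (11), $Lm+3\partial_x^2m^2=-3\partial_x^2\sigma^2$. A non-negative affine function of $x$ is constant, which proves the first statement. If that constant is zero, $\psi$ is an eigenvector of every $\mathrm U(X)$. Two different solutions differ at some $X$, so their states are orthogonal.

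(b) Suppose not. Then, for some $C$, uncountably many pairs have amplitude at least $1/C$ and a state for which the supremum is at most $C$. For two of these,

$$|u-u'|\le|\langle\psi-\psi',\mathrm U\psi\rangle|+|\langle\mathrm U^\dagger\psi',\psi-\psi'\rangle|\le2C\|\psi-\psi'\|. \tag{12}$$

The crest of a line soliton is a plane with normal $(1,\,p+q,\,p^2+pq+q^2)$, and this vector determines $(p,q)$. The two crests are therefore not parallel, so $\sup|u-u'|\ge1/C$. This gives uncountably many states at mutual distance at least $1/(2C^2)$, contradicting separability. ∎

Part (a) leaves two possibilities. One may give up Hermiticity, or one may admit fluctuations that are uniform in $x$. Sections 4 and 5 take these in turn.

## 4. Representation by number operators

### 4.1 The operator F

Fix a set $K\subset\mathbb R$ of allowed wave numbers and a number $0\le\varepsilon<\pi/8$. A particle carries a label $\lambda=(b,s,v)$. Here $b=(p,q)$ is a pair from $K$ with $p<q$, $s\in\mathbb R$, and $-1<v<1$. The one-particle space $\mathfrak h$ is $L^2$, with counting measure in $b$ and Lebesgue measure in $s,v$. The Fock space $\Gamma(\mathfrak h)$, bosonic or fermionic, is separable when $K$ is countable.

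Let $\mathrm N(\lambda)=a^\dagger(\lambda)a(\lambda)$. Put $\mathrm F=1$ on the vacuum. On the $n$-particle subspace, put

$$\mathrm F(X)=\frac1{n!}\int F_n(\lambda_1,\dots,\lambda_n;X):\!\mathrm N(\lambda_1)\cdots\mathrm N(\lambda_n)\!:d\lambda_1\cdots d\lambda_n, \tag{13}$$

which is multiplication by the symmetric function $F_n$. If the pairs $b_j$ are distinct and form an admissible set $D$, define

$$F_n=f_D(\zeta),\qquad\zeta_{b_j}=s_j+i\varepsilon v_j/n+\theta(q_j)-\theta(p_j). \tag{14}$$

Otherwise set $F_n=1$.

Each $\zeta_b$ enters the exponent of a flow with coefficient $0$ or $\pm1$. Every term of $F_n$ therefore has argument in $[-\varepsilon,\varepsilon]$. Since the empty flow contributes $1$,

$$\operatorname{Re}F_n\ge\cos\varepsilon\;f_D(\operatorname{Re}\zeta)\ge\cos\varepsilon. \tag{15}$$

Thus $\mathrm F$ has a bounded inverse, and $\ln F_n$ is holomorphic in the $\zeta_b$.

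### 4.2 The operator U

Define

$$\mathrm U_\varepsilon=2\partial_x\left(\mathrm F^{-1}\partial_x\mathrm F\right). \tag{16}$$

These are commuting normal operators, and $\mathrm U_0$ is self-adjoint. For real phases, $\mathrm U_\varepsilon$ multiplies by a soliton. By analytic continuation in the phases, it solves Eq. (2) for all $\varepsilon$. By Eq. (15), its derivatives with respect to $X$ and $\zeta$ are bounded on each subspace with fixed $D$, uniformly in $X$.

Let $w_\Phi$ be the terms of $F_n$, and let $S_\Phi=\partial_x\ln w_\Phi$, which is a real constant. Then

$$\mathrm U_\varepsilon=F_n^{-2}\sum_{\Phi,\Phi'}w_\Phi w_{\Phi'}(S_\Phi-S_{\Phi'})^2. \tag{17}$$

Every nonzero term has argument in $[-4\varepsilon,4\varepsilon]$. Together with Eq. (15), this gives

$$|\mathrm U_\varepsilon|\le\mathrm U_0/\cos^2\varepsilon,\qquad|\operatorname{Im}\mathrm U_\varepsilon|\le\tan(4\varepsilon)\operatorname{Re}\mathrm U_\varepsilon, \tag{18}$$

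for all particle numbers. The departure from Hermiticity is therefore as small as desired.

Let $\mathrm P_j$ be the second quantization of $-i(q^j-p^j)\partial_s$. The resulting group shifts each $s$ by $\theta(q)-\theta(p)$, which proves Eq. (3).

### 4.3 The wave function

Take $\varepsilon>0$. Given $(D,s)$, put $n=|D|$ and

$$\psi_{D,s}=\prod_{b\in D}a^\dagger(h_b)\,|0\rangle. \tag{19}$$

Here $h_b$ is a normalized one-particle function supported on the pair $b$. It is a fixed smooth function of $|s-s_b+i\varepsilon v/n|$, and it vanishes when that quantity exceeds a radius $d<\varepsilon/n$.

The $h_b$ have disjoint supports. For either statistics, the expectation value of a multiplication operator is therefore its integral against $\prod_b|h_b|^2$.

### 4.4 The classical solution

The density $|h_b|^2$ is rotationally symmetric about the real point $s_b$ in the plane of the complex phase. By the mean value theorem, applied in each variable, the expectation value of a holomorphic function of the phases equals its value at the center. Also, $\|(\mathrm U_\varepsilon-u_{D,s})\psi_{D,s}\|=O(d)$ uniformly in $X$, because the $\zeta$-derivatives are bounded. With Lemma 1, this proves the following.

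**Theorem 2.** *For $0<\varepsilon<\pi/8$, the operator $\mathrm U_\varepsilon$ is a function of the number operators and obeys Eqs. (2), (3) and (18). The states $\psi_{D,s}$ correspond one-to-one to the solitons with wave numbers in $K$, and*

$$\langle\mathrm F\rangle=f_D,\qquad\langle\mathrm U_\varepsilon\rangle=u_{D,s}. \tag{20}$$

*Every polynomial in derivatives of $\ln\mathrm F$, at any finite number of points, has its classical value as its expectation value. The fluctuations of $\mathrm U_\varepsilon$ are $O(d)$, uniformly in $X$.*

This includes the Hamiltonian density of [6], with $\partial_x^{-2}\mathrm U_{yy}=2\partial_y^2\ln\mathrm F$.

Both restrictions in Theorem 2 are forced on a separable space. For Hermitian $\mathrm U$, the relation $\langle\mathrm U^2\rangle=u^2$ would mean zero variance, which Theorem 1(a) excludes. Uniformly bounded fluctuations require $K$ to be countable, by Theorem 1(b). The choice $K=\mathbb R$ is allowed on the non-separable Fock space, in which the modes are normalized by a Kronecker delta.

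## 5. Self-adjoint representation

### 5.1 The operator U

Introduce a second species, with two spin states and labels $(\xi,\ell,s)$. Here $\xi>0$, $s\in\mathbb R$, and $\ell=(\mu,\gamma)$ ranges over the countable set $(\mathbb Q+i\mathbb Q)\times\mathbb Q$. Call its one-particle space $\mathfrak h'$. Put

$$\eta=\xi\mu,\qquad\omega=\tfrac14\xi\,(3\mu^2-\xi^2+6\gamma),\qquad e_\ell(\xi;y,t)=e^{i(\eta y+\omega t)}. \tag{21}$$

On $\mathfrak h'$, let $\mathrm U'$ be multiplication by the Hermitian matrix

$$\mathrm U'=\begin{pmatrix}\gamma&z\\ \bar z&\gamma\end{pmatrix},\qquad z=e^{s+i\xi x}e_\ell. \tag{22}$$

Write $\mathrm U'=\gamma+\mathrm Z$. The products $\mathrm Z\mathrm Z_x$ and $\mathrm Z_x\mathrm Z$ are diagonal, with entries $\pm i\xi|z|^2$, and these do not depend on $x$. Hence

$$\partial_x(\mathrm U'\mathrm U'_x)=\partial_x(\mathrm U'_x\mathrm U')=\gamma\mathrm Z_{xx}. \tag{23}$$

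Eq. (2) thus reduces to $L\mathrm Z+6\gamma\mathrm Z_{xx}=0$, that is, to $4\xi\omega+\xi^4-3\eta^2-6\gamma\xi^2=0$. This holds by Eq. (21). So $\mathrm U'$ solves the nonlinear equation exactly, at every amplitude and with either ordering of the product.

With $\Pi=\mathrm{diag}(1,0)$, Eq. (3) holds for $\mathrm U'$ with the commuting generators

$$\xi\Pi,\qquad(\operatorname{Re}\eta)\Pi+i(\operatorname{Im}\eta)\partial_s,\qquad(\operatorname{Re}\omega)\Pi+i(\operatorname{Im}\omega)\partial_s. \tag{24}$$

Now take $K=\mathbb Q$ in Section 4, and form the separable Fock space $\Gamma(\mathfrak h\oplus\mathfrak h')$. Define $\mathrm U$ to be $\mathrm U_0$ on $\Gamma(\mathfrak h)$, $\mathrm U'$ on the one-particle subspace $\mathfrak h'$, and zero on the orthogonal complement of these two subspaces.

Each $\mathrm U(X)$ is self-adjoint on its maximal domain. Eq. (2) holds on the dense invariant subspace of wave functions with finitely many particles, finitely many discrete labels and compact support. Eq. (3) holds with the second quantizations of the one-particle generators of the two species.

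### 5.2 Expansion in exponentials

The next step is to expand an arbitrary function in the $e_\ell$, with enough convergence for the state to have finite variance. For integers $R\ge1$, let $|g|_R$ be the $C^R$ norm of $g(y,t)$ on the square $[-R,R]^2$. Define

$$W_R(\xi,\ell)=(1+|\gamma|)\,(1+\xi+|\eta|+|\omega|)^R\,e^{R(|\operatorname{Im}\eta|+|\operatorname{Im}\omega|)}. \tag{25}$$

**Lemma 2.** *There are constants $C_R$ with the following property. Let $\xi>0$, $g\in C^\infty(\mathbb R^2)$, and $E>C_R(\xi^{-2}+\xi^{R+5})|g|_{R+5}$. Then $g$ is a limit in $C^\infty(\mathbb R^2)$ of finite sums $\sum c_\ell e_\ell$ with $\sum|c_\ell|W_R\le E$.*

*Proof.* Let $\varphi$ be a compactly supported distribution with $|\varphi(e_\ell)|\le W_R$ for all $\ell$. By the Hahn–Banach theorem, it suffices to prove

$$|\varphi(g)|\le C_R(\xi^{-2}+\xi^{R+5})|g|_{R+5}. \tag{26}$$

Put $\hat\varphi(\eta,\omega)=\varphi(e^{i(\eta y+\omega t)})$ and $\kappa=3/(4\xi)$. By continuity, the hypothesis extends to all complex $\mu$ and real $\gamma$. Hence, for $\eta\in\mathbb C$ and $\nu\in\mathbb R$,

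$$|\hat\varphi(\eta,\kappa\eta^2+\nu)|\le C(1+|\eta|+|\nu|)^C\,e^{R|\operatorname{Im}\eta|+R\kappa|\operatorname{Im}\eta^2|}, \tag{27}$$

where $C$ may depend on $\xi$. This bound will first be used to locate the support of $\varphi$.

*Support in $y$.* Fix a real $\omega$. On the real and imaginary $\eta$-axes, $\eta^2$ is real. There, Eq. (27) bounds $\hat\varphi(\eta,\omega)$ by a polynomial times $e^{R|\operatorname{Im}\eta|}$. Since $\hat\varphi$ has exponential type, the Phragmén–Lindelöf theorem in each quadrant extends this bound to the whole plane. By the Paley–Wiener–Schwartz theorem, the distribution $\chi\mapsto\varphi(\chi(y)e^{i\omega t})$ is supported in $[-R,R]$. As $\omega$ is arbitrary, $\varphi$ vanishes for $|y|>R$.

*Support in $t$.* Let $\chi(t)$ be a test function supported in $t>R+\delta$, with $\delta>0$. The function $G(\eta)=\varphi(e^{i\eta y}\chi(t))$ is entire and of exponential type. On the ray $\eta=re^{-i\pi/4}$, write

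$$\chi(t)e^{-i\kappa\eta^2t}=\chi(t)e^{-\kappa r^2t}=\int\beta_r(\nu)e^{i\nu t}\,d\nu. \tag{28}$$

Integration by parts gives, for every $j$,

$$|\beta_r(\nu)|\le C_j'(1+r)^{2j}(1+|\nu|)^{-j}e^{-\kappa r^2(R+\delta)}.$$

Since $G(\eta)=\int\beta_r(\nu)\hat\varphi(\eta,\kappa\eta^2+\nu)\,d\nu$, Eq. (27) yields

$$|G(re^{-i\pi/4})|\le C'(1+r)^{C'}e^{Rr-\delta\kappa r^2}. \tag{29}$$

An entire function of exponential type that decays faster than every exponential along a ray is zero ([19], Chapter 5). Thus $G\equiv0$, and $\varphi$ vanishes for $t>R$. The ray $\eta=re^{i\pi/4}$ gives the same conclusion for $t<-R$.

*The estimate.* Let $\chi_R$ be a fixed cutoff, equal to $1$ near $[-R,R]^2$ and supported in $[-R-1,R+1]^2$. Then $\varphi(g)=\varphi(\chi_Rg)$. For real $\eta$ and $\omega$, Eq. (21) gives $6\gamma=4\omega/\xi+\xi^2-3\eta^2/\xi^2$. Therefore

$$|\hat\varphi(\eta,\omega)|\le W_R\le C''(\xi^{-2}+\xi^{R+2})(1+|\eta|+|\omega|)^{R+2}, \tag{30}$$

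where $C''$ depends only on $R$. The Fourier transform of $\chi_Rg$ is bounded by a constant times $|g|_{R+5}(1+|\eta|+|\omega|)^{-R-5}$. Fourier inversion now gives Eq. (26). ∎

For coefficients $c(\xi,\ell)$, define $\|c\|_R=\sum_\ell\int_0^\infty|c|\,W_R\,d\xi$.

**Lemma 3.** *For each $R$ there is a continuous seminorm $\|\cdot\|_*$ on $\mathcal A$ such that every $m\in\mathcal A$ has an expansion*

$$m=\operatorname{Re}\sum_\ell\int_0^\infty c(\xi,\ell)\,e^{i\xi x}e_\ell\,d\xi, \tag{31}$$

*with $\|c\|_R\le1+\|m\|_*$, and with $\|c\|_{R'}<\infty$ for all $R'$.*

*Proof.* One has $m=\operatorname{Re}\int_0^\infty\hat m\,e^{i\xi x}d\xi$, where $\hat m=\pi^{-1}\int me^{-i\xi x}dx$. By the definition of $\mathcal A$, there are constants $m_0,\dots,m_3$ such that

$$\hat m=m_0+i\xi(m_1+m_2y+m_3t)+O(\xi^2) \tag{32}$$

in every norm $|\cdot|_j$. By Eq. (21), the combination

$$(m_0+i\xi m_1)e_{(0,0)}+m_2\left(e_{(1,0)}-e_{(0,0)}\right)+\left(\tfrac23m_3-\tfrac12m_2\right)\left(e_{(0,1)}-e_{(0,0)}\right) \tag{33}$$

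has the same expansion to this order. Subtract it from $\hat m$ for $\xi<1$, and call the remainder $g(\xi;y,t)$. The quantities

$$[g]_j=\int_0^\infty(\xi^{-2}+\xi^j)\,|g(\xi;\cdot)|_j\,d\xi \tag{34}$$

are then finite and bounded by continuous seminorms of $m$. The same holds for the norms of the coefficients in Eq. (33). It remains to expand $g$.

*One approximation step.* Given $j$ and $\delta>0$, there is a bounded $c$, supported on finitely many $\ell$ and on a compact subset of $\xi>0$, such that

$$\|c\|_j\le C_j[g]_{j+5}+\delta,\qquad\Big[g-\sum_\ell c\,e_\ell\Big]_{j+6}\le\delta. \tag{35}$$

To see this, enumerate the finitely supported sequences $(c_\ell)$ with entries in $\mathbb Q+i\mathbb Q$. For each $\xi$, choose the first one that satisfies

$$\sum|c_\ell|W_j<C_j(\xi^{-2}+\xi^{j+5})|g|_{j+5}+\delta e^{-\xi},\qquad(\xi^{-2}+\xi^{j+6})\Big|g-\sum c_\ell e_\ell\Big|_{j+6}<\tfrac12\delta e^{-\xi}.$$

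It exists by Lemma 2, and the choice is measurable in $\xi$. Replace it by zero if its index exceeds $n$ or if $\xi\notin[1/n,n]$. By dominated convergence, Eq. (35) holds for large $n$. The new remainder again has all the norms of Eq. (34) finite.

*Iteration.* Apply this step to the successive remainders, with $j=R,R+1,\dots$. Choose $\delta=\delta_j$ so that $(1+C_{j+1})\delta_j\le2^{R-j-1}$. The resulting coefficients obey

$$\|c^{(R)}\|_R\le C_R[g]_{R+5}+\delta_R,\qquad\|c^{(j+1)}\|_{j+1}\le C_{j+1}\delta_j+\delta_{j+1}.$$

Each $c^{(j)}$ has all its norms finite, and $W_j$ increases with $j$. Hence $c=\sum_jc^{(j)}$ converges in every norm, with $\|c\|_R\le C_R[g]_{R+5}+1$. The remainders tend to zero in every $[\,\cdot\,]_j$, so $g=\sum_\ell c\,e_\ell$ for almost every $\xi$. Adding back Eq. (33) proves the lemma. ∎

### 5.3 The wave function

Given $m\in\mathcal A$ and $R$, take $c$ from Lemma 3 and put

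$$B=1+2\|c\|_R,\qquad r=B(1+|\gamma|),\qquad\rho_0=|c|/r. \tag{36}$$

Both $\sum\int\rho_0$ and $|\sum\int\gamma\rho_0|$ are at most $\tfrac12$. One can therefore add non-negative constants to $\rho_0$ on $1<\xi<2$, at the two labels $\ell=(0,\pm1)$, so that the resulting density $\rho$ obeys

$$\sum_\ell\int\rho\,d\xi=1,\qquad\sum_\ell\int\gamma\rho\,d\xi=0. \tag{37}$$

Since $|c|\le\rho r$, there is a measurable unit spinor $\alpha(\xi,\ell)$ with $2\bar\alpha_1\alpha_2\,\rho r=c$. Fix a real test function $h$ with $\int h^2ds=\int e^sh^2ds=1$. Define the unit vector

$$\psi'_m=\sqrt{\rho(\xi,\ell)}\;h(s-\ln r)\;\alpha(\xi,\ell)\in\mathfrak h'. \tag{38}$$

Note that $\rho_0r^2=B|c|(1+|\gamma|)$ and $|\gamma|\le r$. For $|y|,|t|\le j$, and for any derivative $\partial$ of order at most $j$, it follows that

$$\|(\partial\mathrm U)\psi'_m\|^2\le C\left(B\|c\|_{2j}+B^2\right), \tag{39}$$

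where $C$ depends only on $j$ and $h$. These bounds justify differentiation under the integrals. Thus $\mathrm U\psi'_m$ is smooth, and the pointwise matrix equation integrates to Eq. (11). So $\psi'_m$ is regular. By Eqs. (31) and (37),

$$\langle\psi'_m,\mathrm U\psi'_m\rangle=\sum_\ell\int\left[\gamma\rho+\operatorname{Re}\left(c\,e^{i\xi x}e_\ell\right)\right]d\xi=m. \tag{40}$$

### 5.4 The classical solution

**Theorem 3.** *The operator $\mathrm U$ of Section 5.1 is self-adjoint, acts on a separable Fock space of bosons or of fermions, and obeys Eqs. (2) and (3). Let $u$ be any soliton, with arbitrary real wave numbers. For every integer $R_0\ge1$ and every $\delta_0>0$, there is a regular state $\psi$ such that*

$$\langle\psi,\mathrm U(X)\psi\rangle=u(X)\quad\text{for all }X\in\mathbb R^3, \tag{41}$$

*and whose variance is at most $\delta_0$ for all $x$ and all $|y|,|t|\le R_0$.*

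*Proof.* The operator properties were established in Section 5.1. Take the seminorm $\|\cdot\|_*$ of Lemma 3 with $R=2R_0$, and let $0<\delta<1$.

Write $u=u_{D,s}$, and replace its wave numbers by nearby rational ones. Form a product state $\psi_0\in\Gamma(\mathfrak h)$ as in Eq. (19), now with any smooth $h_b$ concentrated near $s_b$. This state is regular. It represents a function $\bar u\in\mathcal A$, which is an average of solitons close to $u$. By Section 2.4, these choices can be made so that

$$\|u-\bar u\|_*\le\delta,\qquad\|(\mathrm U-u)\psi_0\|^2\le\delta\quad\text{for }x=0,\ |y|,|t|\le R_0. \tag{42}$$

The remaining error is removed exactly by the second species. Put

$$m=\bar u+\frac{u-\bar u}{\delta},\qquad\psi=\sqrt{1-\delta}\;\psi_0+\sqrt\delta\;\psi'_m. \tag{43}$$

The two components lie in orthogonal subspaces that reduce $\mathrm U$. Hence $\psi$ is regular, and it represents $(1-\delta)\bar u+\delta m=u$.

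By Eq. (42), $\|m\|_*\le\|u\|_*+2$. Lemma 3 and Eq. (39), with $j=R_0$, then bound $\|(\mathrm U-u)\psi'_m\|^2$ for $x=0$ and $|y|,|t|\le R_0$ by a constant $C$ independent of $\delta$. The variance of $\psi$ at these points is at most $(1+C)\delta$. By Theorem 1(a), it does not depend on $x$. Choosing $\delta$ small completes the proof. ∎

Theorem 1 limits any improvement of this bound. For all but countably many solitons, the variance cannot vanish identically, or even decay in $x$. For all but countably many pairs $(p,q)$, the variance for a line soliton cannot stay bounded over all $y$ and $t$.

## 6. Concluding comments

The separation proposed in [6], between an operator fixed by the equation and a state fixed by the solution, has been realized in two ways. Theorem 2 keeps the number operators, the one-to-one correspondence and the classical Hamiltonian density, at the price of an arbitrarily small anti-Hermitian part. Theorem 3 keeps self-adjointness and places the whole continuum of solitons in one separable space, at the price of fluctuations that extend along the entire $x$-axis.

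Eq. (40) holds for every $m\in\mathcal A$, whether or not $m$ solves the KP equation. The operator equation alone therefore does not force an expectation value to be a classical solution. By Theorem 1(a), the classical solutions are singled out by the uniformity of their fluctuations in $x$.

Like the construction in [6], these representations do not impose canonical commutation relations on $\mathrm U$, and their Hamiltonians are not bounded below. The operators are explicit, but the states of Theorem 3 rest on the Hahn–Banach theorem. Section 5 also uses non-commuting spin matrices. Whether Theorem 3 can hold with a commuting self-adjoint family is not decided here.
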